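\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A simple finitely forcible graphon\\ with no small weak regular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon is finitely forcible if finitely many subgraph densities determine it.
Cooper, Kaiser, Kr\'al' and Noel showed that such a graphon can need
$2^{\Omega(\varepsilon^{-2}/2^{5\log^*\varepsilon^{-2}})}$ parts in its weak $\varepsilon$-regular partitions,
for a sequence of values of $\varepsilon$ tending to zero.
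We give a short self-contained proof of this theorem,
in which $2^{5\log^*\varepsilon^{-2}}$ can be replaced by any function of $\varepsilon^{-1}$ tending to infinity.
Our graphon has four parts, and its core is the incidence relation between real numbers and their binary digits.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Limits of dense graphs are described by graphons.
Those that are determined by the densities of finitely many graphs are called \emph{finitely forcible},
and they arise as unique solutions of problems in extremal graph theory.
Examples include step graphons~\cite{LSos} and the half-graphon~\cite{DHJ,LS}.
Lov\'asz and Szegedy~\cite{LS} conjectured that the typical vertices of a finitely forcible graphon
always form a compact space of finite dimension.
Compactness was refuted by Glebov, Kr\'al' and Volec~\cite{GKV},
and finite dimension by Glebov, Klimo\v sov\'a and Kr\'al'~\cite{GKK}.

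Weak regularity gives a quantitative measure of the complexity of a graphon.
By a result of Frieze and Kannan~\cite{FK},
$2^{O(\varepsilon^{-2})}$ parts always suffice for a weak $\varepsilon$-regular partition,
and Conlon and Fox~\cite{CF} showed that the order of the exponent is right.
Cooper, Kaiser, Kr\'al' and Noel~\cite{CKKN} proved that finite forcibility hardly improves this bound.
Their main theorem is the case $f(t)=2^{5\log^* t^2}$ of the following statement.

\begin{theorem}
\label{thm-main}
Let $f:(0,\infty)\to(0,\infty)$ satisfy $f(t)\to\infty$ as $t\to\infty$.
Then there are a finitely forcible graphon $W$ and positive reals $\varepsilon_n\to 0$ such that
no weak $\varepsilon_n$-regular partition of $W$ has fewer than $2^{\varepsilon_n^{-2}/f(\varepsilon_n^{-1})}$ parts.
\end{theorem}

The general form is also known.
Cooper, Kr\'al' and Martins~\cite{CKM} deduced it from their theorem that
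every graphon is a subgraphon of a finitely forcible one, which was later strengthened in~\cite{KLNS}.
Both existing proofs place a sequence of graphons modeled on the Conlon--Fox construction inside a graphon with ten parts.
In~\cite{CKKN}, this requires forcing the tower function, two further levels of subdivision, linear transformations and dot products.
In~\cite{CKM}, it requires the whole universality theorem.

Our contribution is a proof that needs none of this. It rests on three observations.
\begin{itemize}
\item The bipartite graph between the cube $\{0,1\}^m$ and its $m$ coordinates
      already needs $2^{\Omega(m)}$ parts when $\varepsilon$ is a small multiple of $m^{-1/2}$.
      So it is enough to force a graphon that joins a real number to the positions of its non-zero binary digits,
      where the $k$-th position has a prescribed weight $w_k$.
\item The binary digits can be forced all at once.
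      They give the only orthonormal system of $\pm1$-valued functions that has
      a convex combination, with positive coefficients, uniformly distributed on $[-1,1]$.
\item If each weight equals the previous one or half of it, then two real numbers determine all the weights.
      This leaves room for runs of equal weights as long as we like.
\end{itemize}

Several of our ingredients come from earlier work.
Recognizing the parts of a graphon by their degrees, and adding a part to balance the degrees,
is the method of~\cite{GKV,GKK}.
Tiles describing binary digits appear in~\cite{GKV,CKKN},
and tiles linking consecutive pieces of a part appear in~\cite{GKK,CKKN}.
The idea of storing an infinite sequence in one density is taken from~\cite{CKM}.
The two lemmas of Section~\ref{sec-constraints} and the forcing of the half-graphon in Subsection~\ref{sub-coordinate}
are known~\cite{DHJ,GKV,LS}. We prove them again, so the paper relies only on textbook analysis and probability.

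\section{Graph limits}
\label{sec-limits}

All graphs are finite and simple; see~\cite{Lbook} for background on graph limits.
A \emph{graphon} is a symmetric Borel function $W:[0,1]^2\to[0,1]$.
Points of $[0,1]$ are called \emph{vertices}, and the \emph{degree} of a vertex $x$ is $\deg(x)=\int_0^1W(x,y)\dd y$.
We write $|A|$ for the measure of a set $A$, and $\EE_A$ or $\EE_{z\in A}$ for the average over a non-null set $A$.
The space $L^2(A)$ carries the inner product $\scalar{g}{h}=\EE_A\, gh$.

The \emph{homomorphism density} of a graph $F$ with vertex set $\{1,\ldots,n\}$ is
\begin{equation}
t(F,W)=\int_{[0,1]^n}\prod_{ij\in E(F)}W(x_i,x_j)\dd x_1\cdots\dd x_n .
\label{eq-density}
\end{equation}
Graphons $U$ and $W$ are \emph{weakly isomorphic} if $t(F,U)=t(F,W)$ for all $F$.
A graphon $W$ is \emph{finitely forcible} if there is a finite set of graphs such that
every graphon $U$ with $t(F,U)=t(F,W)$ for all $F$ in this set is weakly isomorphic to $W$.
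Using induced densities, as in~\cite{CKKN}, leads to the same notion,
because the induced densities and the homomorphism densities of $n$-vertex graphs are linear combinations of each other.

\section{Weak regular partitions}
\label{sec-weak}

Let $\PP$ be a partition of $[0,1]$ into finitely many measurable non-null sets,
and let $W_\PP$ be obtained from $W$ by averaging over each product of two parts.
The partition is \emph{weak $\varepsilon$-regular} if
$$\left|\int_{A\times B}(W-W_\PP)\right|\le\varepsilon$$
for all measurable $A,B\subseteq[0,1]$.
The next lemma takes the place of the Conlon--Fox construction.

\begin{lemma}
\label{lm-cube}
Let $W$ be a graphon, let $X$ be a set of measure $a>0$, and
let $Y_1,\ldots,Y_m$, $m\ge 32$, be disjoint sets of measure $b>0$ each.
Suppose that $W(x,y)=\beta_k(x)$ for $x\in X$ and $y\in Y_k$,
where the vector $\beta(x)=(\beta_1(x),\ldots,\beta_m(x))$ is uniformly distributed on $\{0,1\}^m$ for a random $x\in X$.
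If $\varepsilon<ab\sqrt m/64$, then every weak $\varepsilon$-regular partition of $W$ has more than $2^{m/8}$ parts.
\end{lemma}

\begin{proof}
Suppose that $\PP$ is weak $\varepsilon$-regular and has at most $2^{m/8}$ parts.
For $x\in X$, let $\gamma(x)\in[0,1]^m$ have coordinates $\gamma_k(x)=\EE_{y\in Y_k}W_\PP(x,y)$.
This vector depends only on the part containing $x$, so it takes at most $2^{m/8}$ values.
Round each of these values to a nearest point of $\{0,1\}^m$.
By the Chernoff--Hoeffding bound,
the probability that $\beta(x)$ differs from a given point of $\{0,1\}^m$ in at most $m/4$ coordinates is at most $e^{-m/8}$.
Since $2^{m/8}e^{-m/8}\le(2/e)^4<1/2$,
at least half of the vertices $x\in X$ are such that $\beta(x)$ differs from every rounded value in more than $m/4$ coordinates.
For such $x$, more than $m/4$ coordinates satisfy $|\beta_k(x)-\gamma_k(x)|\ge1/2$.
Hence, in the Euclidean norm,
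\begin{equation}
\EE_{x\in X}\|\beta(x)-\gamma(x)\|\ge\sqrt m/8 .
\label{eq-far}
\end{equation}

For $\sigma\in\{-1,1\}^m$, let $S_\sigma(x)=\sum_k\sigma_k(\beta_k(x)-\gamma_k(x))$.
Let $g$ be the sign of $S_\sigma$ on $X$, let $h$ be equal to $\sigma_k$ on $Y_k$, and let both functions be zero elsewhere.
Each of $g$ and $h$ is a difference of two indicator functions, so
$$ab\,\EE_{x\in X}|S_\sigma(x)|=\int_{[0,1]^2}g(x)h(y)(W-W_\PP)(x,y)\dd x\dd y\le4\varepsilon .$$
Now choose $\sigma$ uniformly at random.
If $s=\|\beta(x)-\gamma(x)\|$, then $S=S_\sigma(x)$ satisfies $\EE S^2=s^2$ and $\EE S^4\le3s^4$.
H\"older's inequality $\EE S^2\le(\EE|S|)^{2/3}(\EE S^4)^{1/3}$ gives Khintchine's bound $\EE|S|\ge s/\sqrt3\ge s/2$.
Together with (\ref{eq-far}), this yields $4\varepsilon\ge ab\sqrt m/16$, a contradiction.
\end{proof}

\section{Definition of the digit graphon}
\label{sec-def}

Call a sequence $w_1,w_2,\ldots$ of positive reals \emph{admissible} if
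its sum is one and $w_{k+1}\in\{w_k,w_k/2\}$ for every $k$.
Fix an admissible sequence.

A \emph{labeling} consists of a partition of $[0,1]$ into \emph{parts} $X$, $I$, $J$ and $Q$
of measures $1/9$, $1/9$, $1/9$ and $2/3$, together with
\begin{itemize}
\item a \emph{coordinate} $\xi:X\to[0,1]$ that is uniformly distributed for a random vertex of $X$,
\item a partition of $I$ into sets $I_1,I_2,\ldots$ with $|I_k|=w_k|I|$, and
\item a partition of $J$ into sets $J_1,J_2,\ldots$ with $|J_k|=2^{-k}|J|$.
\end{itemize}
Given a labeling, we define the \emph{digit graphon} $W$ by Table~\ref{tab-def} and by symmetry.
The last row of the table uses
$$\delta_X=\frac49,\qquad\delta_I=\frac59,\qquad\delta_J=\frac69\qquad\mbox{and}\qquad e(x)=\int_{X\cup I\cup J}W(x,y)\dd y ,$$
where $e(x)$ is determined by the preceding rows for $x\notin Q$.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.2}
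\begin{tabular}{|l|l|}
\hline
Location of $(x,y)$ & Value of $W(x,y)$\\
\hline
$X\times X$ & $1$ if $\xi(x)+\xi(y)\ge1$, and $0$ otherwise\\
$X\times(I_k\cup J_k)$ & the $k$-th binary digit of $\xi(x)$\\
$J_k\times J_\ell$ & $1$ if $|k-\ell|=1$, and $0$ otherwise\\
$I\times I$, $I\times J$ and $Q\times Q$ & $0$\\
$P\times Q$ for $P\in\{X,I,J\}$ & $\frac32(\delta_P-e(x))$\\
\hline
\end{tabular}
\end{center}
\caption{The digit graphon.}
\label{tab-def}
\end{table}

Since $0\le e(x)\le1/3$, all values of $W$ lie in $[0,1]$.
Every vertex of a part $P\in\{X,I,J\}$ has degree $\delta_P$,
and the vertices of $Q$ have a common degree $\delta_Q\le1/3$. So the four degrees are distinct.

The \emph{label} of a vertex is its part, together with its coordinate or its index $k$ if it has one.
The value $W(x,y)$ is a fixed function of the labels of $x$ and $y$,
and the label of a random vertex has the same distribution in every labeling.
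By (\ref{eq-density}), all labelings thus give weakly isomorphic graphons.

\begin{proposition}
\label{prop-lower}
For every $f$ as in Theorem~\ref{thm-main}, there are an admissible sequence and positive reals $\varepsilon_n\to0$ such that
every weak $\varepsilon_n$-regular partition of the digit graphon has more than $2^{\varepsilon_n^{-2}/f(\varepsilon_n^{-1})}$ parts.
\end{proposition}

\begin{proof}
Choose powers of two $32\le m_1<m_2<\cdots$ so large that the numbers $\varepsilon_n=2^{-n-14}m_n^{-1/2}$
satisfy $f(\varepsilon_n^{-1})\ge2^{2n+31}$.
In the sequence $1/2,1/4,1/8,\ldots$, replace the term $2^{-n}/m_n$ with $m_n$ copies of itself, for every $n\ge1$.
The sum of the new sequence is at most $1+\sum_n2^{-n}=2$.
Dividing by this sum gives an admissible sequence that has, for every $n$,
a run of $m_n$ equal terms of size at least $2^{-n-1}/m_n$.

The binary digits of a uniform random number are independent and uniform.
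So Lemma~\ref{lm-cube} applies to $X$ and the $m_n$ sets $I_k$ of this run,
with $a=1/9$ and $b\ge2^{-n-1}/(9m_n)$. The proposition follows because
$$\frac{ab\sqrt{m_n}}{64}\ge\frac{2^{-n-1}}{5184\sqrt{m_n}}>\varepsilon_n
\qquad\mbox{and}\qquad
\frac{m_n}{8}=\frac{\varepsilon_n^{-2}}{2^{2n+31}}\ge\frac{\varepsilon_n^{-2}}{f(\varepsilon_n^{-1})} .$$
\end{proof}

\section{Constraints}
\label{sec-constraints}

A \emph{constraint} on a graphon $U$ is an equation $\sum_ic_it(F_i,U)=c$ with finitely many terms.
To prove that $W$ is finitely forcible, it suffices to find finitely many constraints that hold for $W$
and that hold only for graphons weakly isomorphic to $W$.
We now describe a convenient way of writing constraints, which is a variant of those in~\cite{GKV,LS}.

Let $F$ be a graph whose vertices $1$ and $2$, called \emph{roots}, are not adjacent.
Write $t_{x,y}(F,U)$ for the integral (\ref{eq-density}) for $U$ with $x_1=x$ and $x_2=y$ held fixed.
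An \emph{expression} is a finite linear combination $\Phi(x,y)=\sum_ic_it_{x,y}(F_i,U)$,
whose graphs and coefficients do not depend on $U$.
It is \emph{unary}, and is written $\varphi(x)$, if the root $2$ is isolated in every $F_i$.
For example, constants and $\deg(x)$ are unary expressions.

Expressions are closed under sums and under exchanging the two variables.
They are also closed under products: a product corresponds to gluing graphs along their roots,
which creates no parallel edges since the roots are not adjacent.
Moreover, if $\Phi$ is an expression and $\varphi$ is a unary expression, then
\begin{equation}
\int_0^1\Phi(x,z)\dd z,\qquad\int_0^1U(x,z)\varphi(z)\dd z\qquad\mbox{and}\qquad\int_0^1U(x,z)U(y,z)\varphi(z)\dd z
\label{eq-closure}
\end{equation}
are expressions, and the first two are unary. In each case $z$ simply becomes a non-root vertex.
Finally, the integrals of $\Phi$ and of $U\Phi$ over $[0,1]^2$ are linear combinations of densities of simple graphs.

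We say that $U$ is \emph{partitioned} if its sets of vertices of degrees $\delta_X$, $\delta_I$, $\delta_J$ and $\delta_Q$
have measures $1/9$, $1/9$, $1/9$ and $2/3$. We call these sets the parts of $U$ and denote them by $X$, $I$, $J$ and $Q$.

\begin{lemma}
\label{lm-constraints}
Being partitioned is equivalent to a finite set of constraints.
For partitioned graphons $U$, the integrals in (\ref{eq-closure}) remain expressions when they are replaced with averages over a part.
Moreover, if $P$ and $P'$ are parts, $\Phi$ is an expression and $c\in\RR$, then each of the conditions
$$\EE_{P\times P'}\Phi=c,\qquad\EE_{P\times P'}U\Phi=c,\qquad\Phi=0\mbox{ almost everywhere on }P\times P'$$
is equivalent, for partitioned graphons, to a constraint.
\end{lemma}

\begin{proof}
The constraint $\int_0^1\prod_P(\deg(x)-\delta_P)^2\dd x=0$ says that almost every vertex has one of the four degrees.
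Let $\pi_P$ be the cubic polynomial equal to one at $\delta_P$ and to zero at the other three degrees.
Then the unary expression $\pi_P(\deg(x))$ is almost everywhere the indicator function of the set of vertices of degree $\delta_P$,
so one constraint prescribes the measure of this set.
Multiplying by these indicator functions, and dividing by the prescribed measures, turns integrals into averages over parts.
The last condition in the lemma is equivalent to $\EE_{P\times P'}\Phi^2=0$.
\end{proof}

The second lemma is an instance of the argument with typical points of Lov\'asz and Szegedy~\cite{LS}.

\begin{lemma}
\label{lm-typical}
Let $Z,P\subseteq[0,1]$ be non-null sets, let $R:Z\times P\to\RR$ be a bounded Borel function, and put $r_z=R(z,\cdot)\in L^2(P)$.
Suppose that $C\subseteq\RR$ is finite and that $\scalar{r_z}{r_{z'}}\in C$ for almost every $(z,z')\in Z^2$.
Then, after removing a null set from $Z$, we have $\scalar{r_z}{r_{z'}}\in C$ for all $z,z'\in Z$, including $z=z'$.
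\end{lemma}

\begin{proof}
Fix a countable base of open sets of the separable space $L^2(P)$.
For each set $O$ of the base such that $\{z: r_z\in O\}$ is null, remove this null set from $Z$.
Suppose that $\scalar{r_z}{r_{z'}}\notin C$ for two remaining points, not necessarily distinct.
By continuity, there are sets $O\ni r_z$ and $O'\ni r_{z'}$ in the base such that the inner product avoids $C$ on $O\times O'$.
The preimages of $O$ and $O'$ both have positive measure, which contradicts the assumption.
\end{proof}

\section{Finite forcibility of the digit graphon}
\label{sec-forcing}

Theorem~\ref{thm-main} follows from Proposition~\ref{prop-lower} and the next proposition, which we prove in this section.

\begin{proposition}
\label{prop-forcing}
The digit graphon $W$ of every admissible sequence is finitely forcible.
\end{proposition}

For a partitioned graphon $U$, define the expressions
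\begin{align*}
d(x)&=\EE_{z\in X}U(x,z), & K(x,y)&=\EE_{z\in X}U(x,z)U(y,z),\\
h(x)&=\EE_{z\in Q}U(x,z), & G(x,y)&=4K(x,y)-2d(x)-2d(y)+1,\\
u(x)&=\EE_{z\in I}G(x,z), & v(x)&=\EE_{z\in J}G(x,z).
\end{align*}
Note that $G(x,y)=\scalar{r_x}{r_y}$, where $r_x\in L^2(X)$ is the restriction of $2U(x,\cdot)-1$ to $X$.

We will state conditions (C1)--(C5) and check that $W$ satisfies them.
By Lemma~\ref{lm-constraints}, being partitioned and satisfying (C1)--(C5) amounts to finitely many constraints.
Fix any partitioned graphon $U$ that satisfies (C1)--(C5).
We will find a labeling for which $U$ is given by Table~\ref{tab-def}, and so $U$ is weakly isomorphic to $W$.
From now on, all statements about functions and sets are meant up to null sets.

\subsection{Coordinate system}
\label{sub-coordinate}

The first conditions are
\begin{equation}
\EE_Xd=\frac12,\qquad\EE_Xd^2=\frac13,\qquad\bigl(K(x,y)-d(x)\bigr)\bigl(K(x,y)-d(y)\bigr)=0\mbox{ on }X^2.
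\tag{C1}
\end{equation}
They hold in $W$, where $d=\xi$ on $X$ and $K(x,y)=\min\{\xi(x),\xi(y)\}$ on $X^2$.

The inequality $K(x,y)\le\min\{d(x),d(y)\}$ always holds, so (C1) makes it an equality on $X^2$.
Also, $\EE_{X^2}K=\EE_Xd^2=1/3$ by Fubini's theorem.
Let $d^*:[0,1]\to[0,1]$ be the non-decreasing function with the same distribution as $d$ has on $X$. Then
$$\frac13=\EE_{X^2}\min\{d(x),d(y)\}=2\int_0^1(1-t)d^*(t)\dd t=1-2\int_0^1t\,d^*(t)\dd t .$$
Hence $\int_0^1t\,d^*(t)\dd t=1/3$ and $\int_0^1(d^*(t)-t)^2\dd t=\frac13-\frac23+\frac13=0$.
So $d$ is uniformly distributed on $[0,1]$, and we take its restriction to $X$ as the coordinate $\xi$. Next,
$$\EE_{X^2}\,U(x,y)\bigl(\xi(x)+\xi(y)-1\bigr)=2\,\EE_Xd^2-\EE_Xd=\frac16=\EE_{X^2}\max\{\xi(x)+\xi(y)-1,0\} .$$
The function averaged on the left is pointwise at most the one on the right, so they coincide.
Thus $U(x,y)=1$ if $\xi(x)+\xi(y)>1$ and $U(x,y)=0$ if $\xi(x)+\xi(y)<1$.
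This is the first row of Table~\ref{tab-def}.

\subsection{Binary expansions}
\label{sub-binary}

The next conditions are
\begin{equation}
G(x,y)^2=G(x,y)\mbox{ on }(I\cup J)^2,\qquad\EE_{z\in J}U(x,z)=d(x)\mbox{ on }X.
\tag{C2}
\end{equation}
In $W$, the independence of the digits shows that
$G(x,y)$ is one if $x,y\in I\cup J$ have the same index, and zero otherwise.
The second condition holds in $W$ because a number is the sum of its binary expansion.

Apply Lemma~\ref{lm-typical} with $C=\{0,1\}$ to the functions $r_y$, $y\in I\cup J$, of the graphon $U$.
Every non-zero $r_y$ has norm one, and since $|r_y|\le1$, it takes only the values $\pm1$.
Two different unit vectors have inner product less than one, so different functions $r_y$ are orthogonal.
As $L^2(X)$ is separable, there are only countably many of them.

Let $\rho_1,\rho_2,\ldots$ be the non-zero functions that are equal to $r_y$ for a non-null set of $y\in J$. Put
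$$J_k=\{y\in J:r_y=\rho_k\},\quad I_k=\{y\in I:r_y=\rho_k\},\quad v_k=\frac{|J_k|}{|J|},\quad u_k=\frac{|I_k|}{|I|},$$
and choose the numbering so that $v_1\ge v_2\ge\cdots$.
The second condition in (C2) now reads
$$2\xi-1=\sum_kv_k\rho_k .$$
The left side is uniformly distributed on $[-1,1]$.
Hence the sum has infinitely many terms and $\sum_kv_k\ge1$. So $\sum_kv_k=1$ and the sets $J_k$ partition $J$.
Comparing the norms of the two sides gives $\sum_kv_k^2=1/3$.

The functions $\beta_k=(1+\rho_k)/2$ take values in $\{0,1\}$, and $\xi=\sum_kv_k\beta_k$.
We use an observation on sums of subseries that goes back to Kakeya~\cite{Kakeya}.
Let $T_k=\sum_{\ell>k}v_\ell$.
A subseries of $\sum_\ell v_\ell$ has sum at least $v_k$ if it includes one of the first $k$ terms, and at most $T_k$ otherwise.
The distribution of $\xi$ has no gap in $[0,1]$, so $v_k\le T_k$. Consequently,
$$1=\Bigl(\sum_kv_k\Bigr)^2=\sum_kv_k^2+2\sum_kv_kT_k\ge3\sum_kv_k^2=1 .$$
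Therefore $v_k=T_k$ for every $k$. Since $v_k+T_k=T_{k-1}$ and $T_0=1$, we get $v_k=2^{-k}$.
Almost every real has only one binary expansion, so $\beta_k(x)$ is the $k$-th binary digit of $\xi(x)$.
As $U(x,y)=\beta_k(x)$ on $X\times(I_k\cup J_k)$, we have obtained the second row of Table~\ref{tab-def}.

\subsection{Weights}
\label{sub-weights}

We now force the values on $J^2$ and the equalities $u_k=w_k$.
By orthogonality, $v(x)=2^{-k}$ and $u(x)=u_k$ for $x\in J_k$. In $W$, these values are $2^{-k}$ and $w_k$.
Consider the non-negative expression
$$\Psi(x,y)=\bigl(v(x)-2v(y)\bigr)^2+\bigl(u(x)-u(y)\bigr)^2\bigl(u(x)-2u(y)\bigr)^2 .$$
It is constant on $J_k\times J_\ell$, and it vanishes there if and only if $\ell=k+1$ and $u_{k+1}\in\{u_k,u_k/2\}$.
We require that
\begin{equation}
\EE_{J^2}\,U(x,y)\Psi(x,y)\Psi(y,x)=0,\qquad\EE_{J^2}\,U=\frac13 .
\tag{C3}
\end{equation}
The sets $J_k\times J_\ell$ with $|k-\ell|=1$ make up a fraction $2\sum_k2^{-k}2^{-k-1}=1/3$ of $J^2$.
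So (C3) holds in $W$, since the sequence $(w_k)$ is admissible.

The first condition in (C3) implies that $U$ is zero on $J^2$ outside these sets,
and the second then implies that $U$ is one on all of them. This is the third row of Table~\ref{tab-def}.
Using the first condition again, we see that $\Psi$ vanishes on each $J_k\times J_{k+1}$.
Thus $u_{k+1}\in\{u_k,u_k/2\}$ for every $k$.

Put $\alpha=\sum_k4^{-k}w_k$ and require that
\begin{equation}
\EE_J\,uv=\alpha,\qquad\EE_{J^2}\,U(x,y)u(x)=\frac{5\alpha-w_1}{2} .
\tag{C4}
\end{equation}
By the structure found so far, the first average is $\sum_k4^{-k}u_k$ and the second is
$$\sum_{k\ge1}2^{-k}2^{-k-1}u_k+\sum_{k\ge2}2^{-k}2^{-k+1}u_k=\frac52\sum_k4^{-k}u_k-\frac{u_1}{2} .$$
So (C4) says exactly that $\sum_k4^{-k}(u_k-w_k)=0$ and $u_1=w_1$. In particular, it holds in $W$.

Suppose that the sequences $(u_k)$ and $(w_k)$ differ, and let $k\ge2$ be the first index where they do.
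Put $\omega=u_{k-1}=w_{k-1}>0$.
Then $\{u_k,w_k\}=\{\omega,\omega/2\}$, and all later terms of both sequences lie in $[0,\omega]$. Hence
$$\Bigl|\sum_\ell4^{-\ell}(u_\ell-w_\ell)\Bigr|\ge4^{-k}\frac{\omega}{2}-\sum_{\ell>k}4^{-\ell}\omega=4^{-k}\frac{\omega}{6}>0,$$
a contradiction. So $u_k=w_k$ for every $k$.
Since $\sum_kw_k=1$, the sets $I_k$ partition $I$.
Thus $\xi$ and the sets $I_k$ and $J_k$ form a labeling.

\subsection{Degree balancing}
\label{sub-degrees}

The last conditions, which clearly hold in $W$, are
\begin{equation}
\EE_{I^2}U=\EE_{I\times J}U=\EE_{Q^2}U=0,\qquad\EE_{z\in Q}U(x,z)U(y,z)=h(x)h(y)\mbox{ on }[0,1]^2.
\tag{C5}
\end{equation}
The first of them give the fourth row of Table~\ref{tab-def}.
The last one says that the functions $U(x,\cdot)-h(x)$ and $U(y,\cdot)-h(y)$ are orthogonal in $L^2(Q)$ for almost every $(x,y)$.
By Lemma~\ref{lm-typical} with $C=\{0\}$, almost all of these functions have norm zero.
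So $U(x,z)=h(x)$ for $z\in Q$.

Let $x$ belong to a part $P\in\{X,I,J\}$.
We know that $U$ agrees with Table~\ref{tab-def} on $(X\cup I\cup J)^2$, so the degree of $x$ is $\delta_P=e(x)+\frac23h(x)$.
Hence $h(x)=\frac32(\delta_P-e(x))$, which is the last row of the table.
This proves Proposition~\ref{prop-forcing}, and with it Theorem~\ref{thm-main}.\qed

\section*{Concluding remark}

The graphs appearing in our constraints do not depend on the admissible sequence; only the coefficients do.
So a single finite set of graphs serves for every function $f$ in Theorem~\ref{thm-main}, as is also the case in~\cite{CKM}.
The function $f$ cannot be taken to be constant.
By an observation of Fox recorded in~\cite[Proposition~2]{CKKN},
each fixed graphon has weak $\varepsilon$-regular partitions with $2^{o(\varepsilon^{-2})}$ parts.

\begin{thebibliography}{99}

\bibitem{CF}
D.~Conlon and J.~Fox:
{\em Bounds for graph regularity and removal lemmas\/},
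Geom. Funct. Anal. {\bf 22} (2012), 1191--1256.

\bibitem{CKKN}
J.~W.~Cooper, T.~Kaiser, D.~Kr\'al' and J.~A.~Noel:
{\em Weak regularity and finitely forcible graph limits\/},
Trans. Amer. Math. Soc. {\bf 370} (2018), 3833--3864; arXiv:1507.00067.

\bibitem{CKM}
J.~W.~Cooper, D.~Kr\'al' and T.~L.~Martins:
{\em Finitely forcible graph limits are universal\/},
Adv. Math. {\bf 340} (2018), 819--854; arXiv:1701.03846.

\bibitem{DHJ}
P.~Diaconis, S.~Holmes and S.~Janson:
{\em Threshold graph limits and random threshold graphs\/},
Internet Math. {\bf 5} (2009), 267--318.

\bibitem{FK}
A.~Frieze and R.~Kannan:
{\em Quick approximation to matrices and applications\/},
Combinatorica {\bf 19} (1999), 175--220.

\bibitem{GKK}
R.~Glebov, T.~Klimo\v sov\'a and D.~Kr\'al':
{\em Infinite-dimensional finitely forcible graphon\/},
Proc. London Math. Soc. {\bf 118} (2019), 826--856; arXiv:1404.2743.

\bibitem{GKV}
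R.~Glebov, D.~Kr\'al' and J.~Volec:
{\em Compactness and finite forcibility of graphons\/},
J. Eur. Math. Soc. {\bf 21} (2019), 3199--3223; arXiv:1309.6695.

\bibitem{Kakeya}
S.~Kakeya:
{\em On the partial sums of an infinite series\/},
Sci. Rep. T\^ohoku Imp. Univ. {\bf 3} (1914), 159--164.

\bibitem{KLNS}
D.~Kr\'al', L.~M.~Lov\'asz, J.~A.~Noel and J.~Sosnovec:
{\em Finitely forcible graphons with an almost arbitrary structure\/},
Discrete Anal. 2020:9, 36 pp.

\bibitem{Lbook}
L.~Lov\'asz:
Large networks and graph limits,
AMS, Providence, RI, 2012.

\bibitem{LSos}
L.~Lov\'asz and V.~T.~S\'os:
{\em Generalized quasirandom graphs\/},
J.~Combin. Theory Ser.~B {\bf 98} (2008), 146--163.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy:
{\em Finitely forcible graphons\/},
J.~Combin. Theory Ser.~B {\bf 101} (2011), 269--301.

\end{thebibliography}
\end{document}
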